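\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oq}{\overline{q}}
\newcommand{\ox}{\overline{x}}
\newcommand{\og}{\overline{g}}
\newcommand{\ol}{\overline{\ell}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\tth}{\widetilde{\theta}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Pricing Novel Goods without Fixed Fees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller contracts with a privately informed buyer before she learns her cost. Giovannoni and Hinnosaar showed that two-part tariffs give her the full-commitment profit. For price mechanisms, which are deterministic and involve no payment without trade, they showed that dynamic pricing beats static pricing when the discount factor $\delta$ is large, and they left the optimum open. We show that for every $\delta\in(0,1)$ price mechanisms come arbitrarily close to the two-part tariff profit, and that none attains it. If the buyer can adjust his behavior after hearing from the seller, a positive gap remains. Static pricing is then still strictly suboptimal for every $\delta$, even with nonnegative prices and ex-post individual rationality. We find the optimal profit in this sequential problem at both ends of the range, with exact constants. As $\delta\to0$, the gap is linear in $\delta$. As $\delta\to1$, the gain over waiting is of order $(1-\delta)^{3/2}$, and a single at-will price that serves as a floor for a later offer is asymptotically optimal.
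\end{abstract}

\section{Introduction}\label{S:intro}

A shipyard that is asked for a new kind of vessel has to discuss terms before its engineers know what the vessel will cost. It can wait for their estimate and then name a price, but both sides lose time. Or it can sign at once. The contract that the customer picks then reveals something about his willingness to pay, and this affects every claim the shipyard later makes about its costs. We ask how much this dilemma costs a seller who can charge only for goods that she delivers.

We use the model of \citet{GH}, henceforth GH.\footnote{All references to numbered results are to the revised arXiv version of that paper.} They show that a menu of two-part tariffs earns the benchmark profit $V^B$, which is what the seller would earn if she could commit to report her cost truthfully. The tariffs include fees and subsidies that are paid whether or not the good is delivered. GH therefore also consider \emph{price mechanisms}, which are deterministic and have no such payments. They prove that dynamic price mechanisms beat static ones when the discount factor $\delta$ is above a threshold, and they give an example whose profit tends to $V^B$ as $\delta\to0$. With uniform distributions the threshold is at least $11/12$. They leave the optimal price mechanism as an open question.

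Our first main result answers this question for price mechanisms as GH define them. For every $\delta\in(0,1)$, the supremum of the profit is $V^B$, and it is not attained. So the profit of the optimal two-part tariffs can be approached without fixed fees and without a random device. The seller collects the fee through the price of a rare late delivery, and the two parties' own reports determine when this delivery occurs.

This construction uses extreme prices, and it needs the buyer's report to be fixed before the seller speaks. The rest of the paper studies what happens without these features. We call a price mechanism \emph{sequential} if it remains incentive compatible when the buyer can react to the seller's report.

Our second main result is that static pricing is strictly suboptimal for every $\delta\in(0,1)$. The improving mechanism is sequential, and each of its prices lies between zero and the valuation of the buyer who pays it.

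Our third main result concerns the highest profit $V^S(\delta)$ from sequential price mechanisms. It is below $V^B$ for every $\delta$, and
\begin{align*}
V^S(\delta)&=V^B-K_0\,\delta+o(\delta) &&\text{as }\delta\to0,\\
V^S(\delta)&=\delta V^B+K_1(1-\delta)^{3/2}+o\big((1-\delta)^{3/2}\big) &&\text{as }\delta\to1,
\end{align*}
with explicit constants $K_0,K_1>0$. The second expansion assumes that the virtual valuation has a positive derivative where it crosses zero. An impatient seller does best, to this order, by promising delivery and keeping the choice of the date. A patient seller does best with one at-will price, which also serves as a floor for a later offer. The D-mechanisms of GH, which begin with a guaranteed-delivery offer, gain only $O((1-\delta)^2)$ over waiting.

Finally, we consider two other restrictions. A bound $M$ on the size of prices costs the seller an amount of order $1/M$. Ex-post individual rationality costs her an amount of order $1-\delta$.

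\paragraph{Related literature.} The benchmark comes from \citet{myerson} and \citet{williams}. Budget-balanced mechanisms in which agents report one after another go back to \citet{cremer}; see also \citet{celik}. \citet{ambec} shows that with ex-post participation constraints it matters whether an informed principal speaks first or second. \citet{schmitz} compares at-will and guaranteed-delivery contracts when the party who learns late is the agent.

Two ingredients of our constructions are borrowed. The idea that a late or rare delivery can stand in for a fixed fee is due to GH (Examples 1 and 2). The way we generate a rare event from two reports is a jointly controlled lottery, as in \citet{aumann}. \citet{chen} prove a general theorem that replaces stochastic mechanisms by deterministic ones when types are independent and atomless. In our setting the seller speaks after a public message about the buyer, and payments must vanish without trade, so we give a direct construction.

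Our upper bounds have to hold for every way of pooling buyer types. The main new tool for them is an inequality that limits early trade in any sequential price mechanism with a nearly optimal allocation.

Section~\ref{S:model} describes the model. Section~\ref{S:price} treats price mechanisms and Section~\ref{S:seq} treats sequential ones. Section~\ref{S:ext} covers bounded prices and ex-post individual rationality, and Section~\ref{S:disc} says what remains open. Proofs that are not in the text are in Appendix~\ref{S:proofs}.

\section{Model}\label{S:model}

\subsection{Setup}

\paragraph{Environment.} The seller can supply one indivisible unit. The buyer's valuation $\theta$ and the seller's cost $\omega$ are independent, with distributions $F$ and $G$ on $[0,1]$. The densities $f$ and $g$ are continuous and strictly positive, and the virtual valuation $\psi(\theta)=\theta-\frac{1-F(\theta)}{f(\theta)}$ is strictly increasing.\footnote{Relative to GH, we add continuity of the densities and drop monotonicity of the virtual cost.} Trade takes place at time 0 or at time 1. Both parties discount time 1 by $\delta\in(0,1)$. We write
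\[
\psi^+=\max\{\psi,0\},\quad \theta^*=\psi^{-1}(0),\quad c=G^{-1},\quad L=1/\min g,\quad \og=\max g .
\]

\paragraph{Timing.} The seller commits to functions $(m,q_0,q_1,t_0,t_1)$. The buyer makes a report $\theta'$, of which only the message $b=m(\theta')$ becomes public. The seller sees $b$, learns $\omega$, and makes a report $\omega'$. At time 0 the buyer receives $q_0(b,\omega')$ and pays $t_0(b,\omega')$. At time 1 he receives $q_1(\theta',\omega')$ and pays $t_1(\theta',\omega')$. We call $m^{-1}(b)$ the \emph{pool} of $b$, and we consider only messages with nonempty pools. All functions are measurable and transfers are integrable.

\paragraph{Payoffs.} Let $q(\theta,\omega)=q_0(m(\theta),\omega)+\delta q_1(\theta,\omega)$, and define $t(\theta,\omega)$ in the same way. Under truthful reports the expected payoffs are
\[
U(\theta)=\int_0^1[\theta q(\theta,\omega)-t(\theta,\omega)]\,dG(\omega),\qquad
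v(b,\omega)=\E[t(\theta,\omega)-\omega q(\theta,\omega)\mid b].
\]
The seller's profit is $V=\E[t-\omega q]$. Inside expectations, $b$ stands for $m(\theta)$.

\paragraph{Equilibrium conditions.} For all types, reports, and messages we require
\begin{align}
U(\theta)&\ge0, \tag{IRB}\label{IRB}\\
U(\theta)&\ge\int_0^1[\theta q(\theta',\omega)-t(\theta',\omega)]\,dG(\omega), \tag{ICB}\label{ICB}\\
v(b,\omega)&\ge\E[t(\theta,\omega')-\omega q(\theta,\omega')\mid b]. \tag{ICS}\label{ICS}
\end{align}

\begin{definition}[GH, Definitions 2--5]
A \emph{price mechanism} satisfies these conditions, has $q_0,q_1\in\{0,1\}$ with $q_0+q_1\le1$, and has $t_i=0$ whenever $q_i=0$. It is \emph{ex-ante} if $q_1\equiv0$, \emph{ex-post} if $q_0\equiv0$, \emph{static} in either case, and \emph{dynamic} otherwise.
\end{definition}

We denote the supremum of the profit over price mechanisms by $V^P(\delta)$.

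\subsection{Interpretation}

The description above is what GH call the reduced form. In their underlying game, the buyer sends $b$ first and sends a second message after he has heard the seller's report. As they point out, this gives him more deviations. To describe them, let
\[
w(a\mid b,\omega)=\sup_{\theta':\,m(\theta')=b}\,[a\,q(\theta',\omega)-t(\theta',\omega)]
\]
be the most that a buyer with valuation $a$ can get after the message $b$ and the report $\omega$.

\begin{definition}
A price mechanism is \emph{sequential} if
\begin{align}
\theta q(\theta,\omega)-t(\theta,\omega)&=w(\theta\mid m(\theta),\omega) &&\text{for all }\theta,\omega, \tag{S1}\label{S1}\\
U(a)&\ge\int_0^1w(a\mid b,\omega)\,dG(\omega) &&\text{for all }a,b. \tag{S2}\label{S2}
\end{align}
It is \emph{ex-post individually rational} if $t(\theta,\omega)\le\theta q(\theta,\omega)$ for all $\theta,\omega$. It is \emph{ordinary} if it has both properties and its prices are nonnegative.
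\end{definition}

Conditions \eqref{S1} and \eqref{S2} say that the buyer's second and first messages are optimal. Sequential price mechanisms thus describe the pure-strategy equilibria of the underlying game when allocations are deterministic and there is no payment without trade. We denote the supremum of their profit by $V^S(\delta)$. Ex-post individual rationality is the further restriction that GH propose in their Definition 7.

\subsection{Benchmarks}

The benchmark allocation is $q^*(\theta,\omega)=\one[\omega\le\psi(\theta)]$. Type $\theta$ trades with probability $Q^*(\theta)=G(\psi^+(\theta))$ and has the rent $U^*(\theta)=\int_0^\theta Q^*(y)\,dy$. The benchmark profit is $V^B=\int_0^1\Pi(\omega)\,dG(\omega)$, where
\[
\Pi(\omega)=\max_p\,(p-\omega)(1-F(p))=\int_0^1(\psi(\theta)-\omega)^+\,dF(\theta).
\]

Under an \emph{at-will} price $p$, the seller delivers at time 0 at the price $p$ if $\omega\le p$, and otherwise there is no trade. GH (Proposition 2) show that the seller earns $V^B$ if type $\theta$ is given the at-will price $\psi^+(\theta)$ and pays, in addition, the fixed fee
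\[
\lambda(\theta)=(\theta-\psi^+(\theta))\,Q^*(\theta)-U^*(\theta).
\]
This fee is continuous. It takes both signs, because $f\lambda$ is the derivative of $(1-F)U^*$, which is positive on $(\theta^*,1)$ and zero at both ends. We can write $\lambda(\theta)=\Lambda(\psi^+(\theta))$, where $\Lambda=\lambda\circ\psi^{-1}$ is continuous on $[0,1]$ and $\Lambda(0)=0$.

The best ex-post price mechanism posts the price $\psi^{-1}(\omega)$ at time 1 and earns $\delta V^B$. The best ex-ante price mechanism earns an amount $V^{EAO}<V^B$ that does not depend on $\delta$ (GH, Corollary 5).

\section{Price Mechanisms}\label{S:price}

\subsection{Implicit Fees}

Fix a price mechanism. By \eqref{ICB}, the function $Q(\theta)=\int_0^1q(\theta,\omega)\,dG(\omega)$ is nondecreasing and $U(\theta)=U(0)+\int_0^\theta Q(y)\,dy$. Hence $V=\E[(\psi(\theta)-\omega)q]-U(0)$. For any allocation rule $k$ with values in $[0,1]$, define its loss by
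\[
\ell(k)=V^B-\E[(\psi(\theta)-\omega)k]=\E\big[|\psi(\theta)-\omega|\,|k-q^*|\big].
\]
Let $r=q_0+q_1$ indicate trade at either date. Since $q=(1-\delta)q_0+\delta r$,
\begin{equation}\label{E:loss}
V^B-V=U(0)+\ell(q)=U(0)+(1-\delta)\,\ell(q_0)+\delta\,\ell(r).
\end{equation}

By \eqref{ICS}, $\oq(b,\omega)=\E[q(\theta,\omega)\mid b]$ is nonincreasing in $\omega$, and
\begin{equation}\label{E:env}
v(b,\omega)=\Phi(b)+\int_\omega^1\oq(b,y)\,dy,\qquad\text{where }\Phi(b)=v(b,1).
\end{equation}
We have $\oq=1$ when trade is early and $\oq\le\delta$ otherwise. So there is a threshold $x(b)$ such that trade is early if $\omega<x(b)$ and is not early if $\omega>x(b)$.

Under a two-part tariff, a seller with cost 1 earns exactly the fixed fee. We therefore call $\Phi(b)$ the \emph{implicit fee}. A price mechanism can come close to the benchmark only by reproducing both parts of the optimal tariff.

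\begin{lemma}\label{L:fee}
Consider price mechanisms with discount factors $\delta_n$ and profits $V_n$ such that $(V^B-V_n)/(1-\delta_n)\to0$. Then $\E|x_n(b)-\psi^+(\theta)|\to0$ and $\E|\Phi_n(b)-\lambda(\theta)|\to0$.
\end{lemma}
The proof is in Appendix~\ref{A:fee}.

\subsection{Flexible Contracts}

In the benchmark, a buyer who trades with probability $z$ has the expected payment
\[
T^*(z)=\int_0^z\psi^{-1}(c(y))\,dy=z\,c(z)+\Lambda(c(z)).
\]
The function $\theta z-T^*(z)$ is strictly concave in $z\in[0,1]$ and is maximized at $Q^*(\theta)$. Both $T^*(z)$ and $zc(z)$ lie in $[0,z]$, so $|\Lambda(c(z))|\le z$. Let $C(z)=\int_0^zc(y)\,dy$ and $\pi(z)=T^*(z)-C(z)$. Then $V^B=\E[\pi(Q^*(\theta))]$. Finally, let
\[
\chi(x)=\int_x^1(\omega-x)\,dG(\omega).
\]

We now offer the buyer the same pairs $(z,T^*(z))$ without a fee. For $0<\eta\le\min\{z,\delta\}$, the \emph{flexible contract} $(z,\eta)$ is given by
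\[
x=c\Big(\frac{z-\eta}{1-\eta}\Big),\qquad p_1=\frac{T^*(z)-(z-\eta)x}{\eta},\qquad p_0=(1-\eta)x+\eta p_1 .
\]
The seller may deliver at time 0 at the price $p_0$. If she does not, then with probability $\eta/\delta$ the good is delivered at time 1 at the price $p_1$. When $\Lambda(c(z))=0$ we also allow $\eta=0$, which means the at-will price $p_0=x=c(z)$. For $\eta=\delta$, this is the kind of contract used in Example 2 of GH.

\begin{lemma}\label{L:flex}
Under the flexible contract $(z,\eta)$, it is optimal for the seller to deliver early exactly when $\omega\le x$. The expected discounted quantity is then $z$, the expected discounted payment is $T^*(z)$, and the expected profit is at least
\[
\pi(z)-\eta\,[\chi(c(z))+L\eta].
\]
If $\eta>0$, then $|p_0|$ and $|p_1|$ are at most $|\Lambda(c(z))|/\eta+L+1$.
\end{lemma}
The proof is in Appendix~\ref{A:flex}.

\subsection{Optimal Profit}

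A small $\eta$ makes the loss small, but it calls for a lottery. The next result shows that the lottery can be removed.

\begin{proposition}\label{P:value}
For every $\delta\in(0,1)$ we have $V^P(\delta)=V^B$. The supremum is approached by mechanisms with finitely many public messages and finitely many prices. No price mechanism attains it.
\end{proposition}

\begin{proof}
By \eqref{E:loss}, $V^P(\delta)\le V^B$. Fix $\varepsilon\in(0,\delta]$ and a positive integer $n$. Consider the flexible contracts $(z,\eta(z))$ with $z\in\{0,1/n,\dots,1\}$ and $\eta(z)=\varepsilon z$.

The upper envelope of the finitely many lines $\theta z-T^*(z)$ divides $[0,1]$ into intervals of positive length, on each of which one value of $z$ is optimal. Let $m(\theta)$ be this value. By strict concavity, $|m(\theta)-Q^*(\theta)|\le1/n$.

Take a pool with endpoints $a<a'$, and let $(\eta,x,p_0,p_1)$ be the terms of its contract. If $\omega\le x$, trade is early at the price $p_0$. If $\omega>x$, trade is late at the price $p_1$ when the fractional part of
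\[
\frac{F(\theta)-F(a)}{F(a')-F(a)}+\frac{G(\omega)-G(x)}{1-G(x)}
\]
is less than $\eta/\delta$. Otherwise there is no trade and no payment. This rule is deterministic.

Given the public message, the first term is uniform on $[0,1]$. So every report $\omega'>x$ leads to late trade with probability exactly $\eta/\delta$. The seller faces the flexible contract, and \eqref{ICS} follows from Lemma~\ref{L:flex}. Given $\omega>x$, the second term is uniform on $[0,1]$. So every report in the pool of $z$ gives the buyer the quantity $z$ for the payment $T^*(z)$. This gives \eqref{ICB}, and comparison with $z=0$ gives \eqref{IRB}.

By Lemma~\ref{L:flex}, the profit is at least $\E[\pi(m(\theta))]-\varepsilon(1+L)$. This tends to $V^B$ as $n\to\infty$ and $\varepsilon\to0$.

Now suppose that a price mechanism earns $V^B$. By \eqref{E:loss}, $q=q^*$ almost everywhere, so late trade has probability zero. By Lemma~\ref{L:fee}, almost surely $x(b)=\psi^+(\theta)<1$ and $\Phi(b)=\lambda(\theta)$. For almost every $b$ and almost every $\omega>x(b)$ there is no trade, and hence $v(b,\omega)=0$. Since $v(b,\cdot)$ is continuous, $\Phi(b)=0$. Thus $\lambda=0$ almost everywhere, which is false.
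\end{proof}

\section{Sequential Price Mechanisms}\label{S:seq}

The mechanism in Proposition~\ref{P:value} is in general not sequential, since a buyer who has heard the seller's report can steer the lottery. We now impose \eqref{S1} and \eqref{S2}.

\subsection{Static and Dynamic Mechanisms}

\begin{proposition}\label{P:dynamic}
For every $\delta\in(0,1)$, some ordinary price mechanism earns strictly more than $\max\{V^{EAO},\delta V^B\}$, the highest profit from a static price mechanism.
\end{proposition}
The proof is in Appendix~\ref{A:dynamic}. GH (Corollary 6) obtain this conclusion for $\delta\ge V^{EAO}/V^B$.

To see why the threshold is not needed, consider the best ex-ante mechanism. At some type $\tth$, the buyer switches from an at-will price to guaranteed delivery. The seller would like to give this type something in between, because the first contract delivers too rarely and the second too often. We add a contract that guarantees delivery but lets the seller choose the date. It can replicate a mixture of the two existing contracts with weights $1-\delta$ and $\delta$. Its two prices leave one degree of freedom, which we use to move the threshold for early delivery toward $\psi(\tth)$.

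To improve on the best ex-post mechanism we use the following contract.

\begin{definition}
In the \emph{floor mechanism} with price $p\in(0,1)$, the buyer either signs or leaves. If he signs, the seller learns her cost and then either delivers at time 0 at the price $p$, or makes a take-it-or-leave-it offer in $[p,1]$ for time 1.
\end{definition}

Types $\theta\ge p$ sign and lower types cannot gain from signing. With optimal choices by the seller and the buyer afterward, this is an ordinary price mechanism. It is a natural variation on the contracts of GH, and we claim no novelty for its form.

For any $x\in[\psi^+(p),1]$, the seller can deliver early when $\omega\le x$ and offer $\psi^{-1}(\omega)$ otherwise. Her profit is therefore at least
\begin{equation}\label{E:floor}
\delta V^B+\int_0^x\big[(p-\omega)(1-F(p))-\delta\,\Pi(\omega)\big]\,dG(\omega).
\end{equation}

\subsection{Optimal Mechanisms}

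Under \eqref{S1}, a positive implicit fee, or a sizable negative one, requires the seller to deliver whatever her cost is. The deliveries at costs above $\psi^+(\theta)$ lose at least $\delta\chi(\psi^+(\theta))$. For small $\delta$, this is the only loss that matters.

\begin{proposition}\label{P:low}
There is $\gamma>0$ such that $V^S(\delta)\le V^B-\gamma\,\delta(1-\delta)$ for all $\delta\in(0,1)$. Moreover, as $\delta\to0$,
\[
V^S(\delta)=V^B-K_0\,\delta+o(\delta),\qquad K_0=\E\big[\chi(\psi^+(\theta))\,\one[\lambda(\theta)\ne0]\big].
\]
The expansion is attained by menus of flexible contracts with $\eta\in\{0,\delta\}$.
\end{proposition}
The proof is in Appendix~\ref{A:low}.

When $\delta$ is close to one, waiting loses $(1-\delta)V^B$. One might hope to recover a fixed share of this loss by pooling buyer types in a suitable way. The next result shows that this is impossible, and it determines how much can be recovered.

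\begin{proposition}\label{P:high}
Suppose that $\psi$ is differentiable at $\theta^*$ with $\psi'(\theta^*)>0$. Let
\[
h=\sqrt{\frac{2\,\Pi(0)\,\psi'(\theta^*)}{f(\theta^*)}},\qquad K_1=\frac43\,g(0)\,\Pi(0)\,h .
\]
Then, as $\delta\to1$,
\[
V^S(\delta)=\delta V^B+K_1(1-\delta)^{3/2}+o\big((1-\delta)^{3/2}\big).
\]
The expansion is attained by the floor mechanism with price $\psi^{-1}(h\sqrt{1-\delta})$. In particular, it also holds for the supremum over ordinary price mechanisms.
\end{proposition}
The proof is in Appendix~\ref{A:high}.

The idea of the upper bound is as follows. The seller's incentive constraint nearly determines what she earns at each cost. It therefore also determines the average rent that the buyer receives when the cost is low. A buyer who pays one early price over a long range of costs receives less of his rent at low costs than a buyer whose price rises with the cost. The two accounts can agree only if the price is almost flat over that range for nearly everyone. Flattening the price over a range of length $x$ loses an amount of order $x^3$, while early trade on that range gains an amount of order $(1-\delta)x$. The best $x$ is thus of order $\sqrt{1-\delta}$.

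In a D-mechanism of GH, the buyer can take guaranteed delivery at time 0, and he otherwise receives an offer for time 1. Early trade then does not depend on the cost. Such mechanisms capture a vanishing share of the available gain.

\begin{corollary}\label{C:D}
Under the assumption of Proposition~\ref{P:high}, sequential price mechanisms in which $q_0(b,\omega)$ does not depend on $\omega$ earn at most $\delta V^B+O((1-\delta)^2)$ as $\delta\to1$.
\end{corollary}
The proof is in Appendix~\ref{A:D}.

\paragraph{Example.} Let $F$ and $G$ be uniform. Then $V^B=1/12$, $K_0=1/12$, and $K_1=1/3$. The ex-ante menu with the at-will price $2/3$ and the guaranteed-delivery price $3/4$ earns $11/144$, so $V^{EAO}/V^B\ge11/12$. With $s=\sqrt{1-\delta}$, take $p=\frac{1+3s}{2+4s}$ and $x=\frac{2s}{1+2s}$ in \eqref{E:floor}. The resulting profit is
\[
V^B\left(1-\frac{1-\delta}{(1+2\sqrt{1-\delta})^2}\right).
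\]
At $\delta=0.9$ this is more than $96\%$ of $V^B$, while waiting earns $90\%$.

\section{Extensions}\label{S:ext}

We now drop \eqref{S1} and \eqref{S2} and restrict the prices directly.

\subsection{Bounded Prices}

Let $V^P_M(\delta)$ be the supremum of the profit over price mechanisms with $|t_0|,|t_1|\le M$.

\begin{proposition}\label{P:bounded}
Let $K=\E[\,|\lambda(\theta)|\,\chi(\psi^+(\theta))]>0$. For every $\delta\in(0,1)$, as $M\to\infty$,
\[
\min\Big\{1,\frac{1-\delta}{\delta}\Big\}\,\frac{K-o(1)}{M}\;\le\;V^B-V^P_M(\delta)\;\le\;\frac{K+o(1)}{M}.
\]
\end{proposition}
The proof is in Appendix~\ref{A:bounded}. The construction of Proposition~\ref{P:value}, with $\eta$ proportional to the size of the fee, therefore converges at the best possible rate. For $\delta\le1/2$ it also has the best possible constant.

\subsection{Ex-Post Individual Rationality}

Let $V^{IR}(\delta)$ be the supremum of the profit over ex-post individually rational price mechanisms.

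\begin{corollary}\label{C:IR}
There is $\gamma>0$ such that $\gamma(1-\delta)\le V^B-V^{IR}(\delta)\le(1-\delta)V^B$ for all $\delta\in(0,1)$.
\end{corollary}

\begin{proof}
The best ex-post price mechanism gives the second inequality. If the first failed for every $\gamma>0$, Lemma~\ref{L:fee} would give a sequence of ex-post individually rational mechanisms with $\E|\Phi_n-\lambda|\to0$. But $t\le\theta q\le q$ implies $\Phi_n\le0$, while $\lambda>0$ on an interval.
\end{proof}

\section{Discussion}\label{S:disc}

A ban on fixed fees and random devices does not by itself lower the profit that the seller can approach. The profit falls when the buyer can react to her report, when he must never regret a purchase, or when prices are capped. Even with all three restrictions, she gains from using both dates at every discount factor.

For price mechanisms as GH define them, Proposition~\ref{P:value} gives the value for every $\delta$. For sequential price mechanisms our answer is partial. We have the exact asymptotics at both ends and strict bounds in between, but we have not determined $V^S(\delta)$ at a given interior $\delta$. We also leave open the exact value of $V^{IR}(\delta)$ and the constant in Proposition~\ref{P:bounded} for $\delta>1/2$. Like the definition of a price mechanism, our analysis does not cover mixed strategies.

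\appendix
\section{Proofs}\label{S:proofs}

\subsection{Proofs for Section~\ref{S:price}}

\subsubsection{Proof of Lemma~\ref{L:fee}}\label{A:fee}

We first record two facts that are also used later. For every $\varepsilon>0$, the event $|\psi(\theta)-\omega|\le\varepsilon$ has probability at most $2\og\varepsilon$. So $\E|k-q^*|\le2\og\varepsilon+\ell(k)/\varepsilon$ for every allocation rule $k$. Optimizing over $\varepsilon$ gives
\begin{equation}\label{E:L1}
\E|k-q^*|\le\sqrt{8\og\,\ell(k)} .
\end{equation}
Next, \eqref{E:env} gives $\int_0^1v(b,\omega)\,dG(\omega)=\Phi(b)+\int_0^1G(\omega)\oq(b,\omega)\,d\omega$. The left side is the expected surplus given $b$, minus $\E[U(\theta)\mid b]$. Hence, almost surely,
\begin{equation}\label{E:Phi}
\Phi(b)=\E[\widehat\lambda(\theta)\mid b],\qquad
\widehat\lambda(\theta)=\int_0^1\big[(\theta-\omega)g(\omega)-G(\omega)\big]q(\theta,\omega)\,d\omega-U(\theta).
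\end{equation}
With $(q^*,U^*)$ in place of $(q,U)$, the formula for $\widehat\lambda$ gives $\lambda$.

\begin{proof}[Proof of Lemma~\ref{L:fee}]
We omit the index $n$. By \eqref{E:loss}, each of $U(0)$, $\ell(q)$, and $\ell(q_0)$ tends to zero. By \eqref{E:L1},
\[
\E|x(b)-\psi^+(\theta)|\le L\,\E|G(x(b))-Q^*(\theta)|=L\,\E|q_0-q^*|\to0 .
\]
Also $\E|q-q^*|\to0$, and $\sup|U-U^*|\le U(0)+\E|q-q^*|/\min f\to0$. Hence $\E|\widehat\lambda-\lambda|\to0$.

Since $\Lambda$ is uniformly continuous, $\E|\Lambda(x(b))-\lambda(\theta)|\to0$. Since $\Lambda(x(b))$ is a function of $b$, \eqref{E:Phi} and Jensen's inequality give
\[
\E|\Phi(b)-\Lambda(x(b))|\le\E|\widehat\lambda(\theta)-\Lambda(x(b))|\to0 .
\]
The triangle inequality completes the proof.
\end{proof}

\subsubsection{Proof of Lemma~\ref{L:flex}}\label{A:flex}

\begin{proof}
If $\eta=0$, the quantity is $z$, the payment is $zc(z)=T^*(z)$, and the cost is $C(z)$. Let $\eta>0$. Early delivery gives the seller $p_0-\omega$ and waiting gives her $\eta(p_1-\omega)$. The difference is $(1-\eta)(x-\omega)$, so her threshold is $x$.

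Put $y=G(x)$. The quantity is $y+\eta(1-y)=z$. The payment is
\[
yp_0+(1-y)\eta p_1=(z-\eta)x+\eta p_1=T^*(z).
\]
The cost is
\[
C(y)+\eta[\chi(x)+x(1-y)]=C(y)+(z-y)x+\eta\chi(x)\le C(z)+\eta\chi(x).
\]
The profit bound follows because $0\le c(z)-x\le L\eta$ and $\chi$ is 1-Lipschitz. Finally,
\[
\eta p_1-\Lambda(c(z))=z(c(z)-x)+\eta x\in[0,(L+1)\eta].
\]
This bounds $p_1$, and $p_0$ is a convex combination of $p_1$ and $x\in[0,1]$.
\end{proof}

\subsection{Proofs for Section~\ref{S:seq}}

\subsubsection{Proof of Proposition~\ref{P:dynamic}}\label{A:dynamic}

\begin{proof}
It is enough to beat each of the two static profits by some ordinary mechanism. Take $p=\theta^*$ in \eqref{E:floor}. The integrand is continuous and equals $(1-\delta)\Pi(0)>0$ at $\omega=0$. With a small $x>0$, we see that the floor mechanism earns more than $\delta V^B$.

It remains to beat $V^{EAO}$. The description of the best ex-ante mechanism in Steps 1 and 2 follows GH (Proposition 3 and Corollary 4). We include the argument because we also need existence and a first-order condition.

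\emph{Step 1: existence.} Consider an ex-ante mechanism. If $x(b)<1$, then $\Phi(b)=0$, and by \eqref{E:env} the message $b$ amounts to the at-will price $x(b)$. If $x(b)=1$, it amounts to guaranteed delivery, and by \eqref{ICB} all such messages have the same price $P\le1$. If there is no such message, put $P=1$. A negative $P$ is taken by every type and is unprofitable. So we may describe the mechanism by $P\in[0,1]$ and a compact set $\mathcal P\subseteq[0,1]$ of at-will prices with $0\in\mathcal P$. Then
\[
U(\theta)=\max\{\theta-P,\;U_{\mathcal P}(\theta)\},\qquad U_{\mathcal P}(\theta)=\max_{p\in\mathcal P}\,(\theta-p)G(p),
\]
and the profit is $\E[\theta U'(\theta)-U(\theta)-C(U'(\theta))]$.

Every pair $(\mathcal P,P)$ defines an ex-ante mechanism, and the set of pairs is compact when the sets carry the Hausdorff metric. Along a convergent sequence, the convex functions $U$ converge uniformly, so their derivatives converge almost everywhere. The profit is therefore continuous and has a maximizer. Fix one. Its profit is positive, so $P>0$.

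\emph{Step 2: the marginal type.} Let $p(\theta)$ be a best at-will price for type $\theta$. It is nondecreasing, and $p(\theta)\le\theta$. Thus $\theta-P-U_{\mathcal P}(\theta)$ is strictly increasing, and it is negative at $\theta=0$. If it is negative at $\theta=1$, lower $P$ until it is zero there; this does not change the profit. Let $\tth\in(0,1]$ be its zero, and let $p=\lim_{\theta\uparrow\tth}p(\theta)$. Delete from $\mathcal P$ the prices above $p$, which leaves $U$ unchanged. We can now take $p(\theta)=p$ for all $\theta\ge\tth$.

We have $p>0$. Otherwise only the guaranteed price is used, and the profit is $(1-F(P))(P-\E\omega)$. As this is positive, $P<1$, and the at-will price $P$ would earn strictly more. It follows that
\[
\tth-P=(\tth-p)G(p)=\int_0^{\tth}G(p(\theta))\,d\theta>0,
\]
so $p<\tth$ and $0<P<\tth$.

Let $S(\theta,x)=\int_0^x(\psi(\theta)-\omega)\,dG(\omega)$. The profit is
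\[
\int_0^{\tth}S(\theta,p(\theta))\,dF(\theta)+\int_{\tth}^1S(\theta,1)\,dF(\theta).
\]
By changing $P$, the seller can move $\tth$ while $p(\cdot)$ stays fixed. The derivative of the profit with respect to $\tth$ is $-f(\tth)\int_p^1(\psi(\tth)-\omega)\,dG(\omega)$. This would be negative if $\tth=1$. So $\tth<1$ and the derivative vanishes, which gives
\begin{equation}\label{E:foc}
S(\tth,p)=S(\tth,1)\qquad\text{and}\qquad p<\psi(\tth)<\tth .
\end{equation}

\emph{Step 3: a new contract.} Take $x\in(p,\psi(\tth))$. Consider a contract under which the seller must deliver, either at time 1 at a price $p_1$ or at time 0 at the price $p_0=(1-\delta)x+\delta p_1$. She delivers early when $\omega\le x$. Type $\theta$ then gets
\[
(1-\delta)(\theta-x)G(x)+\delta(\theta-p_1).
\]
Let $\overline p_1$ be the value of $p_1$ at which type $\tth$ gets $U(\tth)$. As $x\downarrow p$, we have $\overline p_1\to P$. Fix $x$ so close to $p$ that $0<\overline p_1<\tth$, and add the contract with $p_1=\overline p_1-\varepsilon$ to the menu.

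The new payoff has slope $(1-\delta)G(x)+\delta$ in $\theta$. This lies strictly between $G(p)$ and $1$, the left and right derivatives of $U$ at $\tth$. So the new contract is chosen on an interval of positive length around $\tth$, which shrinks to $\tth$ as $\varepsilon\downarrow0$. Other types keep their contracts, and $U(0)$ stays zero.

On this interval, the old virtual surplus tends uniformly to $S(\tth,p)=S(\tth,1)$. The new one tends uniformly to $(1-\delta)S(\tth,x)+\delta S(\tth,1)$. The difference of the limits is
\[
(1-\delta)\int_p^x(\psi(\tth)-\omega)\,dG(\omega)>0 .
\]
Hence the profit exceeds $V^{EAO}$ for small $\varepsilon>0$.

The public message is the chosen contract and the buyer has no later choice, so the mechanism is sequential. As $\varepsilon\downarrow0$, both new prices tend to points of $(0,\tth)$. For small $\varepsilon$ they are therefore positive and below the valuation of every type who pays them. The old prices are nonnegative and do not exceed the valuations of the types who choose them. Thus the mechanism is ordinary.
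\end{proof}

\subsubsection{Proof of Proposition~\ref{P:low}}\label{A:low}

Call a message $b$ \emph{sure} if $\oq(b,1)\ge\delta$.

\begin{lemma}\label{L:sure}
In a sequential price mechanism:
\begin{enumerate}
\item if $b$ is not sure, then $-\delta\le\Phi(b)\le0$;
\item $\ell(r)\ge\E\big[\chi(\psi^+(\theta))\,\one[b\text{ is sure}]\big]$;
\item $\Phi(b)\le1-\delta$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b$ is not sure, then after the report $\omega=1$ there is no early trade, and some type in the pool does not trade at all. Suppose that another type in the pool trades. By \eqref{S1}, his price is at most his own valuation and at least the valuation of the type who does not trade. So the price is in $[0,1]$, which proves part 1.

If $b$ is sure, then $\oq(b,\omega)\ge\delta$ for every $\omega$, so $r=1$ almost surely given $b$. This proves part 2. It also gives $q\ge\delta$ almost surely given $b$. Since $\int_0^1[\omega g(\omega)+G(\omega)]\,d\omega=1$, we get $\widehat\lambda(\theta)\le\theta Q(\theta)-\delta-U(\theta)\le1-\delta$ for almost every type who sends a sure message. Part 3 follows from \eqref{E:Phi} and part 1.
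\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:low}]
Suppose that the first claim fails. Then there are sequential mechanisms with $(V^B-V_n)/(\delta_n(1-\delta_n))\to0$. By \eqref{E:loss}, $\ell(r_n)\to0$. By Lemma~\ref{L:fee}, the probability that $\lambda(\theta)>0$ and $\Phi_n(b)\le0$ tends to zero. Lemma~\ref{L:sure} then gives
\[
\liminf\ell(r_n)\ge\E\big[\chi(\psi^+(\theta))\,\one[\lambda(\theta)>0]\big]>0,
\]
a contradiction.

For the lower bound on $V^S(\delta)$, offer the flexible contracts with $z\in\{0\}\cup[\delta,1]$. Let $\eta=0$ if $\Lambda(c(z))=0$ and $\eta=\delta$ otherwise. No lottery is needed and the buyer has no later choice, so this is a sequential price mechanism. Types with $Q^*(\theta)\notin(0,\delta)$ choose $z=Q^*(\theta)$. The other types choose $0$ or $\delta$. Their mass tends to zero with $\delta$, and each loses $O(\delta)$ relative to the benchmark, since $|\pi(z)|\le z$. By Lemma~\ref{L:flex}, the profit is at least $V^B-K_0\delta-o(\delta)$.

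For the upper bound, take $\delta_n\to0$ and sequential mechanisms with $V_n\ge V^S(\delta_n)-\delta_n^2$. Then $V_n\to V^B$, so Lemma~\ref{L:fee} applies. Hence the probability that $\lambda(\theta)\ne0$ and $|\Phi_n(b)|\le\delta_n$ tends to zero. By Lemma~\ref{L:sure}, $\liminf\ell(r_n)\ge K_0$. By \eqref{E:loss}, $\liminf(V^B-V_n)/\delta_n\ge K_0$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{P:high}}\label{A:high}

Write $\kappa=1-\delta$. For a sequential price mechanism and $z\in(0,1)$, define
\[
X=G(x(b)),\qquad Y(\theta)=\int_0^1r(\theta,\omega)\,dG(\omega),\qquad \ol=\ell(r)+U(0),
\]
and $a_z=\sup\{\theta:Q(\theta)<z\}$, with $a_z=0$ if the set is empty. Since $Q=\kappa X+\delta Y$ and $X\le Y$, we have $X\le Q$ and $\delta Y\le Q\le Y$. We read $(X-z)^+/X$ as zero when $X=0$.

We first note that trade follows a threshold in the cost:
\begin{equation}\label{E:threshold}
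r(\theta,\omega)=\one[G(\omega)\le Y(\theta)]\quad\text{almost everywhere.}
\end{equation}
Indeed, by \eqref{S1}, the types in a pool who trade after a given report form an upper set of that pool. Any two such sets are nested. The conditional probability of the set is $\min\{1,\oq(b,\omega)/\delta\}$, which is nonincreasing in $\omega$. So for $\omega<\omega'$ we have $r(\theta,\omega)\ge r(\theta,\omega')$ for almost every $\theta$. Fubini's theorem gives \eqref{E:threshold}.

The next lemma is the inequality that limits early trade.

\begin{lemma}\label{L:key}
For every sequential price mechanism and every $z\in(0,1)$,
\[
U(a_z)\;\E\left[\frac{(X-z)^+}{X}\right]\le\ol+z\Big(3\kappa+L\sqrt{8\og\,\ol}\Big).
\]
\end{lemma}

\begin{proof}
We bound from both sides the rent that the buyer receives at costs below $c(z)$,
\[
R(\theta)=\int_0^{c(z)}[\theta q(\theta,\omega)-t(\theta,\omega)]\,dG(\omega).
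\]

\emph{Step 1: a consequence of \eqref{S2}.} Fix $b$ and write $x=x(b)$. Let $\ox\ge x$ be the point such that $\oq(b,\omega)\ge\delta$ for $\omega<\ox$ and $\oq(b,\omega)<\delta$ for $\omega>\ox$. After a report $\omega<\ox$, almost all types in the pool trade at the same date and, by \eqref{S1}, at the same price. Let $\tw(a,\omega)$ be the payoff of valuation $a$ from this trade. By \eqref{E:env},
\[
\tw(a,\omega)=(a-\omega)\oq(b,\omega)-v(b,\omega)=
\begin{cases}
a-x-v(b,x)&\text{if }\omega<x,\\
\delta(a-x)-v(b,x)&\text{if }x<\omega<\ox.
\end{cases}
\]
These two values differ by at most $\kappa$. For $\omega>\ox$, put $\tw(a,\omega)=w(a\mid b,\omega)$. This is nonnegative, because some type in the pool does not trade. In all cases $\tw\le w$, and $\tw$ is 1-Lipschitz in $a$. Almost surely, $\tw(\theta,\omega)$ is the buyer's actual payoff.

We claim that for every $a\in[0,1]$,
\begin{equation}\label{E:partial}
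\int_0^{c(z)}\tw(a,\omega)\,dG(\omega)\le U(a)\left(1-\frac{(X-z)^+}{X}\right)+\kappa z .
\end{equation}
By \eqref{S2}, $\int_0^s\tw(a,\omega)\,dG(\omega)\le U(a)$ for every $s\ge\ox$. If $c(z)\ge\ox$, then $z\ge X$ and the claim follows. If $c(z)<\ox$, the average of $\tw(a,\cdot)$ over $[0,\ox]$ is at most $U(a)/G(\ox)$. So $\tw\le U(a)/G(\ox)+\kappa$ almost everywhere on that interval. The claim follows because $U(a)\ge0$ and $G(\ox)\ge\max\{z,X\}$.

\emph{Step 2: an upper bound on the rent.} For $\theta<a_z$ we have $X\le Q(\theta)<z$, and we apply \eqref{E:partial} with $a=\theta$. For $\theta>a_z$ we apply it with $a=a_z$ and use $\tw(\theta,\omega)\le\tw(a_z,\omega)+\theta-a_z$. In both cases we obtain, for almost every $\theta$,
\[
R(\theta)\le U(0)+\int_0^\theta\min\{Q(y),z\}\,dy-U(a_z)\frac{(X-z)^+}{X}+\kappa z .
\]
Let $D$ be the left side of the inequality in the lemma, and let $J=\one[\omega\le c(z)]$. Integration by parts, $Q\le Y$, and \eqref{E:threshold} give
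\[
\E\int_0^\theta\min\{Q(y),z\}\,dy=\E[(\theta-\psi(\theta))\min\{Q(\theta),z\}]\le\E[(\theta-\psi(\theta))\,rJ].
\]
Therefore $\E R\le U(0)+\E[(\theta-\psi(\theta))\,rJ]-D+\kappa z$.

\emph{Step 3: a lower bound on the rent.} The rent is the surplus minus the seller's payoff, and $|q-r|\le\kappa$. So
\[
\E R\ge\E[(\theta-\omega)\,rJ]-\E[v(b,\omega)J]-\kappa z .
\]
Together with Step 2, this gives
\begin{equation}\label{E:D}
D\le U(0)+2\kappa z+\E[v(b,\omega)J]-\E[(\psi(\theta)-\omega)\,rJ].
\end{equation}
The last expectation is at least $\E[\Pi(\omega)J]-\ell(r)$. For each fixed $\omega$, equation \eqref{E:env}, part 3 of Lemma~\ref{L:sure}, and $q\le r$ give
\[
\int_0^1v(m(\theta),\omega)\,dF(\theta)\le\kappa+\int_0^1\!\!\int_\omega^1r(\theta,y)\,dy\,dF(\theta)\le\kappa+\Pi(\omega)+L\,\E|r-q^*| .
\]
Substituting both bounds into \eqref{E:D} and using \eqref{E:L1} proves the lemma.
\end{proof}

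To use Lemma~\ref{L:key} we need a lower bound on $U(a_z)$. Let
\[
A=\frac{f(\theta^*)}{24\,g(0)^2\,\psi'(\theta^*)} .
\]

\begin{lemma}\label{L:rent}
For every $\varepsilon>0$ there are $z_1\in(0,1)$ and $\gamma>0$ with the following property. Consider a sequential price mechanism with $\delta\ge1/2$, and let $z_0\in(0,z_1]$ satisfy $Az_0^3\ge(1+\varepsilon)^3\,\ol$. Then $U(a_z)\ge\gamma z^2$ for all $z\in[z_0,1)$.
\end{lemma}

\begin{proof}
Let $Y_z=\min\{Y,z\}$. We have $U(a_z)\ge\delta\int_0^{a_z}Y(\theta)\,d\theta$, and $Y_z(\theta)=z$ for $\theta>a_z$. Hence
\begin{equation}\label{E:UY}
z\,U(a_z)\ge\delta\int_0^1Y_z(z-Y_z)\,d\theta .
\end{equation}
Let $I_z=[\theta^*,\psi^{-1}(c(z))]$. Let $f_z$ be the minimum of $f$ on $I_z$, and let $g_z$ be the maximum of $g$ on $[0,c(z)]$. By \eqref{E:threshold}, the contribution of a type $\theta\in I_z$ to $\ell(r)$ is the integral of $|c(y)-c(Q^*(\theta))|$ over $y$ between $Q^*(\theta)$ and $Y(\theta)$. This is at least $(Y_z-Q^*)^2/(2g_z)$. So
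\[
\int_{I_z}(Y_z-Q^*)^2\,d\theta\le\frac{2g_z}{f_z}\,\ol .
\]
The function $y\mapsto(y-Q^*)^2+y(z-y)$ is affine. On $[0,z]$ it is therefore at least the smaller of $(Q^*)^2$ and $(z-Q^*)^2$. With \eqref{E:UY}, we get
\[
\frac{z\,U(a_z)}{\delta}\ge\int_{I_z}\min\{Q^*,z-Q^*\}^2\,d\theta-\frac{2g_z}{f_z}\,\ol .
\]
As $u\downarrow0$, we have $Q^*(\theta^*+u)=g(0)\psi'(\theta^*)u+o(u)$. So, as $z\to0$, the last integral is $(1+o(1))\,z^3/(12g(0)\psi'(\theta^*))$. Thus
\[
\frac{z\,U(a_z)}{\delta}\ge\frac{2g(0)}{f(\theta^*)}\Big[(1+o(1))Az^3-(1+o(1))\,\ol\Big],
\]
where the $o(1)$ terms depend only on $z$, $F$, and $G$. For $z\ge z_0$ we have $\ol\le Az^3/(1+\varepsilon)^3$. Hence there are $z_1$ and $\gamma'>0$, depending only on $\varepsilon$, $F$, and $G$, such that $U(a_z)\ge\gamma'z^2$ for $z\in[z_0,z_1]$. Since $U(a_z)$ is nondecreasing in $z$, the lemma holds with $\gamma=\gamma'z_1^2$.
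\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:high}]
\emph{Lower bound.} Take $p=\psi^{-1}(h\sqrt\kappa)$ and $x=2h\sqrt\kappa$ in \eqref{E:floor}. Uniformly in $\omega\in[0,x]$, the integrand is
\[
\kappa\,\Pi(\omega)-\int_p^{\psi^{-1}(\omega)}(\omega-\psi(\theta))\,dF(\theta)
=\kappa\,\Pi(0)-\frac{f(\theta^*)}{2\psi'(\theta^*)}\,(\omega-h\sqrt\kappa)^2+o(\kappa).
\]
Its integral is
\[
g(0)\left[2h\,\Pi(0)-\frac{f(\theta^*)h^3}{3\psi'(\theta^*)}\right]\kappa^{3/2}+o(\kappa^{3/2})=K_1\kappa^{3/2}+o(\kappa^{3/2}).
\]

\emph{Upper bound.} It is enough to consider $\delta\ge1/2$ and sequential mechanisms with $V\ge\delta V^B$. For these,
\begin{equation}\label{E:gain}
0\le V-\delta V^B=\kappa\,\E[(\psi(\theta)-\omega)q_0]-\delta\ell(r)-U(0)\le\kappa\,\E[\psi^+(\theta)X]-\delta\ol .
\end{equation}
In particular, $\ol\le2\kappa$. Fix $\varepsilon>0$ and put
\[
\zeta=(\ol/A)^{1/3},\qquad z_0=(1+\varepsilon)\zeta+\varepsilon\sqrt\kappa .
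\]
Then $z_0\to0$ as $\kappa\to0$, uniformly over the mechanisms. So Lemma~\ref{L:rent} applies when $\kappa$ is small. In what follows, implied constants depend only on $\varepsilon$, $F$, and $G$.

We have $\ol=O(z_0^3)$ and $\kappa=O(z_0^2)$. Lemmas~\ref{L:key} and~\ref{L:rent} give
\[
\E\left[\frac{(X-z)^+}{X}\right]=O\left(\frac{z_0^3}{z^2}+\frac{z_0^{3/2}}{z}\right)\qquad\text{for }z\in[z_0,1).
\]
Integrating over $z$, we obtain
\[
\E\left[\frac{((X-z_0)^+)^2}{2X}\right]=O\big(z_0^2+z_0^{3/2}\log(1/z_0)\big)=o(z_0).
\]
If $X\ge(1+\varepsilon)z_0$, then $X-z_0\ge\varepsilon X/(1+\varepsilon)$. It follows that $\E\big[X\,\one[X\ge(1+\varepsilon)z_0]\big]=o(z_0)$. Since $\psi^+\le1$ and $\E[\psi^+(\theta)]=\Pi(0)$, for all small $\kappa$ we have
\[
\E[\psi^+(\theta)X]\le(1+2\varepsilon)\,\Pi(0)\,z_0 .
\]
Substitute this into \eqref{E:gain} and write $\zeta=u\sqrt\kappa$. Then
\[
\frac{V-\delta V^B}{\kappa^{3/2}}\le\max_{u\ge0}\Big\{(1+2\varepsilon)\,\Pi(0)\,[(1+\varepsilon)u+\varepsilon]-\delta Au^3\Big\}.
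\]
Let $\delta\to1$ and then $\varepsilon\to0$. The right side tends to $\max_{u\ge0}\{\Pi(0)u-Au^3\}$. This maximum is attained at $u=2g(0)h$ and equals $K_1$.
\end{proof}

\subsubsection{Proof of Corollary~\ref{C:D}}\label{A:D}

\begin{proof}
We may assume that $\delta\ge1/2$ and $V\ge\delta V^B$, so that $\ol\le2\kappa$. Here $X\in\{0,1\}$. For small $\kappa$, Lemma~\ref{L:rent} bounds $U(a_{1/2})$ away from zero. Lemma~\ref{L:key} with $z=1/2$ then gives $\E X=O(\kappa+\ol^{1/2})$. By \eqref{E:gain},
\[
V-\delta V^B\le O\big(\kappa^2+\kappa\,\ol^{1/2}\big)-\ol/2\le O(\kappa^2). \qedhere
\]
\end{proof}

\subsection{Proofs for Section~\ref{S:ext}}

\subsubsection{Proof of Proposition~\ref{P:bounded}}\label{A:bounded}

\begin{proof}
\emph{Upper bound on the loss.} Let $N=M-L-1$, and suppose that $N\ge1/\delta$. Use the construction in the proof of Proposition~\ref{P:value} with $\eta(z)=|\Lambda(c(z))|/N$. This is admissible because $|\Lambda(c(z))|\le z$. By Lemma~\ref{L:flex}, all prices are at most $M$ in absolute value. Letting $n\to\infty$ gives
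\[
V^P_M(\delta)\ge V^B-\frac KN-\frac L{N^2}.
\]

\emph{Lower bound on the loss.} Take $M\to\infty$ and mechanisms that respect the price bound and have $V\ge V^P_M(\delta)-M^{-2}$. Then $V\to V^B$, so Lemma~\ref{L:fee} applies. Let $\sigma$ be the sign of $\Phi(b)$, and let $\tau=\delta t_1(\theta,\omega)$ be the discounted late payment. We show that
\begin{equation}\label{E:test}
\E[\sigma\,(\omega-\psi^+(\theta))\,\tau]\to K .
\end{equation}

For $\omega<x(b)$ we have $\tau=0$. For $\omega>x(b)$, equation \eqref{E:env} gives
\[
\E[\tau\mid b,\omega]-\Phi(b)=\omega\,\oq(b,\omega)+\int_\omega^1\oq(b,y)\,dy\in[0,\oq(b,\omega)].
\]
Moreover, $\E\big[\oq\,\one[\omega>x(b)]\big]=\delta\,\E q_1\to0$, by \eqref{E:loss}, \eqref{E:L1}, and the inequality
\begin{equation}\label{E:q1}
q_1\le|q_0-q^*|+|r-q^*| .
\end{equation}
Hence, by Lemma~\ref{L:fee},
\[
\E[\sigma\,(\omega-x(b))\,\tau]=\E[\,|\Phi(b)|\,\chi(x(b))]+o(1)\to K .
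\]

When $x(b)>0$, the early price is $v(b,0)$. The expected late payment of type $\theta$ is therefore
\[
\int_0^1\tau\,dG(\omega)=\theta Q(\theta)-U(\theta)-G(x(b))\,v(b,0).
\]
This is bounded uniformly along the sequence, because $|v(b,0)|\le|\Phi(b)|+1$, $|\Phi(b)|\le3+U(0)$ by \eqref{E:Phi}, and $U(0)\to0$. So $\E[\sigma\,(x(b)-\psi^+(\theta))\,\tau]\to0$, which proves \eqref{E:test}.

Finally, $|\tau|\le M\delta q_1$ and $|\omega-\psi^+(\theta)|\le|\omega-\psi(\theta)|$. By \eqref{E:test}, \eqref{E:q1}, and \eqref{E:loss},
\[
K-o(1)\le M\delta\,[\ell(q_0)+\ell(r)]\le M\max\Big\{1,\frac{\delta}{1-\delta}\Big\}\,(V^B-V).
\]
Since $V\ge V^P_M(\delta)-M^{-2}$, this is the required bound.
\end{proof}

\end{document}
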